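\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A dual risk model with general additive and subordinator gains:\\ ruin probability and dividends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boxma, Frostig and Palmowski found the ruin probability and the law of the ruin time in a renewal dual risk model whose capital jumps from $u$ to $(1+a)u+C$, with $C$ exponential. We let the capital jump to $u+\zeta(u)+C$, where $\zeta$ is any subordinator and the joint law of $C$ and the interarrival time is arbitrary. The transforms of both ruin quantities are limits of ratios of explicit determinants. We also prove that a series of the kind known for exponential gains cannot exist in general. For phase-type arrivals, arbitrary gains and a spectrally positive L\'evy perturbation, we obtain exact series for the ruin time, the two-sided exit problems and the barrier dividends. For Poisson arrivals we solve the optimal dividend problem for every positive discount rate.
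\end{abstract}

\section{Introduction}

A company pays expenses at unit rate and receives gains at the epochs $T_i=A_1+\dots+A_i$, counted by $N(t)$. The $i$th gain takes the surplus from $u$ to $H_i(u)+C_i$, where $H_i(u):=u+\zeta_i(u)$. Starting from $x>0$, the surplus is
\begin{equation}\label{model}
U(t)=x-t+\sum_{i=1}^{N(t)}\bigl(C_i+\zeta_i(U(T_i-))\bigr)
\end{equation}
until the ruin time $\tau$, the first time that $U(t)$ or $U(t-)$ is zero. The pairs $(A_i,C_i)$ are i.i.d.\ copies of $(A,C)$, where $A>0$ and $C\ge0$ may be dependent. We write
\[
\phi(s,r):=\E\e^{-sA-rC},\qquad \phi(s):=\phi(s,0),\qquad c(r):=\phi(0,r)
\]
for their Laplace--Stieltjes transforms (LSTs). The $\zeta_i$ are i.i.d.\ copies of a subordinator $\zeta$ with drift $a\ge0$ and L\'evy measure $\nu$, independent of these pairs. With $\theta:=1+a$,
\[
\E\e^{-sH(u)}=\e^{-h(s)u},\qquad h(s)=\theta s+\int_0^\infty(1-\e^{-sy})\,\nu(\dd y).
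\]
One may think of disjoint parts of the capital as being invested in projects with independent returns. Our first objects of study are, for $q\ge0$ and $s>0$,
\[
R_q(x):=\E_x[\e^{-q\tau};\tau<\infty],\qquad \rho(s,q):=\int_0^\infty\e^{-sx}R_q(x)\,\dd x .
\]
In particular, $R_0$ is the ruin probability.

Boxma, Frostig and Palmowski \cite[Theorems 2.1 and 3.1]{BFP} determine $\rho(s,q)$ when $\zeta(u)=au$ and $C$ is exponential and independent of $A$. For Poisson arrivals and $C\equiv0$ they approximate the value of a dividend barrier by stopping at a small positive level. They close with three problems: (i) to treat jumps $u+\zeta(u)+C$; (ii) to allow additive gains in the exit and dividend problems; (iii) to find the value function exactly. We prove the following.

\begin{itemize}
\item Theorem~\ref{thm:det} determines $\rho(s,q)$ with no assumption on $(A,C)$ or $\zeta$. The answer is a limit of ratios of determinants built from values of $\phi$ and $h$ at real nodes. For $q>0$ it comes with an explicit error bound.
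\item Theorem~\ref{thm:nogo} shows that the condition imposed on the nodes is necessary. The series of \cite{BFP} uses $\phi$ only along two geometric progressions. Already for deterministic gains, no finite number of progressions determines $\rho(s,0)$.
\item For phase-type or, more generally, Markovian arrivals, Theorem~\ref{thm:series} gives $R_q(x)$ itself as a series, and Theorems~\ref{thm:exit} and~\ref{thm:div} solve the exit and dividend problems exactly. Here the law of $C$ and the subordinator are general, and $-t$ may be replaced by a spectrally positive L\'evy process.
\item For Poisson arrivals, Theorem~\ref{thm:opt} maximizes the dividends over all strategies.
\end{itemize}
Thus problem (i) is solved for all renewal arrivals. Problems (ii) and (iii) are solved for Markovian arrivals, which include the Poisson setting in which they were posed. We do not treat dividends for general renewal arrivals.

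\medskip\noindent
{\bf Related literature}.
The closest later work is Dimitriou \cite{Dim}. He extends the ruin results of \cite{BFP} to hyperexponential and mixed Erlang gains, to several dependence structures, and to random proportions. Both papers iterate a functional equation, as is done for reflected autoregressive sequences in \cite{BMR,BLMP,Dim2}. Reflected L\'evy processes with proportional downward jumps are studied in \cite{BKP,PV}, and a Lindley-type recursion driven by a subordinator in \cite{BKM}. Our treatment of general renewal arrivals rests instead on two classical tools, Galerkin's method and the M\"untz--Sz\'asz theorem. The series in Section~\ref{sec:ph} are modeled on the Dirichlet series that solve the pantograph equation; see Kato and McLeod \cite{KM}.

The shape of our exit identities is familiar from L\'evy processes \cite{Kyp}, Markov additive processes \cite{IP} and general processes with one-sided jumps \cite{Noba}. What we add is the explicit scale kernel of the present model. Li and Palmowski \cite{LP} construct scale functions from a Volterra equation in the setting of state-dependent killing, and we follow that idea. Bayraktar et al.\ \cite{BKY} find the optimal dividend barrier for a spectrally positive L\'evy surplus, and formula \eqref{bstar} extends theirs. Marciniak and Palmowski \cite{MP} give sufficient conditions for a barrier to be optimal when the expenses depend on the surplus.

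\medskip\noindent
{\bf Organization of the paper}.
Section~\ref{sec:ruin} deals with ruin under general renewal arrivals. Section~\ref{sec:ph} introduces Markovian arrivals and the L\'evy perturbation, and derives the series for the ruin time. Exit problems and barrier dividends follow in Section~\ref{sec:exit}, and optimal dividends in Section~\ref{sec:opt}. Section~\ref{sec:further} lists what remains open.

\section{The ruin probability and the time to ruin}\label{sec:ruin}

We work in $L^2=L^2(0,\infty)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $e_s(x):=\e^{-sx}$, and let $\hat f$ denote the Laplace transform of $f$. We use the following form of the M\"untz--Sz\'asz theorem (see \cite{EJ}, with $p=2$ and the substitution $t=\e^{-x}$). For distinct positive \emph{nodes} $s_1,s_2,\dots$, the span of the $e_{s_j}$ is dense in $L^2$ if and only if
\begin{equation}\label{muntz}
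\sum_j\frac{s_j}{1+s_j^2}=\infty .
\end{equation}
If the sum is finite, every element of the closed span is real-analytic on $(0,\infty)$.

\subsection{A determinant formula}

Define
\[
f_0(x):=\e^{-qx}\prob(A\ge x),\qquad Kf(x):=\E\bigl[\e^{-qA}f(H(x-A)+C);\,A<x\bigr].
\]
The paths ruined after exactly $n$ gains contribute $K^nf_0$ to $R_q$. Hence
\begin{equation}\label{fix}
R_q=\sum_{n\ge0}K^nf_0=f_0+KR_q .
\end{equation}
Every path of $H$ satisfies $H(v)-H(u)\ge\theta(v-u)$ for $v\ge u$. The preimage of an interval of length $l$ under $u\mapsto H(u)+C$ therefore has length at most $l/\theta$. It follows that $\int_0^\infty f(H(u)+C)^2\dd u\le\|f\|^2/\theta$ pathwise, and Minkowski's integral inequality gives
\begin{equation}\label{norm}
\|K\|\le\kappa:=\phi(q)/\sqrt\theta .
\end{equation}
Assume for the moment that
\begin{equation}\label{cond}
q>0,\qquad\text{or}\qquad q=0,\ a>0\text{ and }\E A<\infty .
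\end{equation}
Then $\kappa<1$ and $f_0\in L^2$, so $R_q\in L^2$.

Although $K$ has no explicit inverse, its matrix elements between exponentials are explicit. Substituting $u=x-A$, we find
\begin{equation}\label{elements}
\langle e_s,Ke_r\rangle=\frac{\phi(s+q,r)}{s+h(r)},\qquad \langle e_s,f_0\rangle=\frac{1-\phi(s+q)}{s+q}.
\end{equation}
Let $P_N$ be the orthogonal projection onto the span of $e_{s_1},\dots,e_{s_N}$. By \eqref{norm}, the equation $R_{q,N}=P_Nf_0+P_NKR_{q,N}$ has exactly one solution. Write it as $R_{q,N}=\sum_{j\le N}\alpha_je_{s_j}$. Taking inner products with the $e_{s_i}$ turns the equation into the equivalent system $M_N\alpha=\beta_N$, where
\begin{equation}\label{MN}
M_N:=\left[\frac1{s_i+s_j}-\frac{\phi(s_i+q,s_j)}{s_i+h(s_j)}\right]_{i,j=1}^N,\qquad
\beta_N:=\left[\frac{1-\phi(s_i+q)}{s_i+q}\right]_{i=1}^N .
\end{equation}
So $M_N$ is nonsingular. With the row vector $l_N(s):=\bigl(\frac1{s+s_1},\dots,\frac1{s+s_N}\bigr)$, the Laplace transform of $R_{q,N}$ is
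\begin{equation}\label{rhoN}
\rho_N(s,q):=-\frac{1}{\det M_N}\det\begin{pmatrix}M_N&\beta_N\\ l_N(s)&0\end{pmatrix}.
\end{equation}
By \eqref{fix}, $R_q-R_{q,N}=(I-P_N)R_q+P_NK(R_q-R_{q,N})$. The two terms on the right are orthogonal, and so
\begin{equation}\label{cea}
\|R_q-R_{q,N}\|^2\le\frac{\|(I-P_N)R_q\|^2}{1-\kappa^2}.
\end{equation}
Under \eqref{muntz} the right-hand side tends to zero.

To obtain a rate, let $q>0$ and $s_j=jq$. Run the process from $x$ and from $x+y$ with the same $(A_i,C_i,H_i)$. The gap between the two paths does not decrease until the lower one is ruined, and the upper one then survives for at least $y$ more time units. Thus $R_q(x+y)\le\e^{-qy}R_q(x)$. Also $R_q(x)\le\e^{-qx}$. With $t=\e^{-qx}=(1+\cos\omega)/2$ we can therefore write $R_q(x)=t\,k(\omega)$, where $k:(0,\pi)\to[0,1]$ is monotone.

Integration by parts bounds the $n$th cosine coefficient of $k$ by $2/(\pi n)$. The partial sum $k_N$ over $n<N$ is a polynomial in $t$ of degree less than $N$, so $t\,k_N$ lies in the range of $P_N$. Since $t^2|\dd x|=t|\dd t|/q\le\dd\omega/(2q)$,
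\begin{equation}\label{approx}
\|(I-P_N)R_q\|^2\le\frac1{2q}\int_0^\pi(k-k_N)^2\dd\omega\le\frac1{2q}\cdot\frac\pi2\sum_{n\ge N}\frac4{\pi^2n^2}\le\frac2{\pi qN}.
\end{equation}

Finally we remove \eqref{cond}. By concavity, $1-\kappa^2\ge1-\phi(q)\ge q(1-\phi(1))$ for $q\le1$. For $q_N:=N^{-1/3}$ and nodes $jq_N$, the bounds \eqref{cea} and \eqref{approx} give $|\rho(s,q_N)-\rho_N(s,q_N)|=O(N^{-1/6})$. Moreover $\rho(s,q_N)\to\rho(s,0)$ by monotone convergence. This proves our first main result.

\begin{theorem}\label{thm:det}
Let the law of $(A,C)$ and the subordinator $\zeta$ be arbitrary, and let $s>0$.
\begin{enumerate}
\item[(i)] Under \eqref{cond}, the matrix $M_N$ in \eqref{MN} is nonsingular for any distinct positive nodes. If the nodes satisfy \eqref{muntz}, then $R_{q,N}\to R_q$ in $L^2$, and $\rho(s,q)=\lim_N\rho_N(s,q)$ with $\rho_N$ given by \eqref{rhoN}.
\item[(ii)] For $q>0$ and $s_j=jq$,
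\[
2s\,|\rho(s,q)-\rho_N(s,q)|^2\le\|R_q-R_{q,N}\|^2\le\frac{2}{\pi qN\,\bigl(1-\phi(q)^2/(1+a)\bigr)} .
\]
\item[(iii)] In all cases, the transform of the ruin probability is $\rho(s,0)=\lim_N\rho_N(s,N^{-1/3})$, where the $N$th term uses the nodes $s_j=jN^{-1/3}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 1.}
Let $\zeta(u)=au$ and let $C$ be exp($\mu$) and independent of $A$. Partial fractions in \eqref{elements} show that the adjoint of $K$ satisfies $K^*e_s=\phi(s+q)\frac{\mu}{\mu\theta-s}(e_{s/\theta}-e_\mu)$. Pairing \eqref{fix} with $e_s$ now gives the recursion iterated in \cite{BFP}. This explains why the nodes $s\theta^{-j}$ and $\mu\theta^{-j}$ suffice there.

\medskip\noindent{\bf Remark 2.}
The exponent $h$, and with it $a$, may be random and depend on $(A,C)$. The proof is unchanged if one sets $\kappa=\E[\e^{-qA}(1+a)^{-1/2}]$, replaces the first quotient in \eqref{elements} by $\E[\e^{-(s+q)A-rC}/(s+h(r))]$, and reads $a>0$ in \eqref{cond} as $\prob(a>0)>0$.

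\medskip\noindent{\bf Remark 3.}
For fixed $a,q>0$, the squared $L^2$ error in (ii) is $O(1/N)$ uniformly over all distributions. No space of dimension $N$ achieves a better uniform order. Indeed, $A\equiv t\in(0,1)$ and $C\equiv1$ give $R_q(x)=\e^{-qx}1_{x\le t}$. The $n$th singular value of this kernel in $(x,t)$ is at least $\e^{-q}/(\pi(n-\frac12))$, by comparison with the integration operator on $L^2(0,1)$. Hence the squared distance to any such space, averaged over $t$, is at least $\e^{-2q}\pi^{-2}\sum_{n>N}(n-\frac12)^{-2}$.

\subsection{Necessity of the condition on the nodes}

One would prefer a series as in \cite{BFP}, in which $\phi$ is evaluated along a few geometric progressions adapted to the gain distribution. Such nodes violate \eqref{muntz}. The next theorem rules this out for deterministic gains, for Pareto gains on $[1,\infty)$, and for gamma gains of non-integer shape, among others.

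\begin{theorem}\label{thm:nogo}
Let $\zeta(u)=au$ with $a>0$, and let $C$ be independent of $A$. Assume that $C\ge c_0$ for a constant $c_0>0$, or that $c(\cdot)$ has no meromorphic continuation to $\mathbb C\setminus\{0\}$. Fix $s>0$ and any nodes violating \eqref{muntz}. Then there are two interarrival densities with finite means whose LSTs agree at every node, but which give different values of $\rho(s,0)$.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the closed span of the $e_{s_j}$. The Blaschke product
\[
B(r):=\prod_{s_j\le1}\frac{r-s_j}{r+s_j}\prod_{s_j>1}\frac{s_j-r}{s_j+r}
\]
converges and is meromorphic on $\mathbb C\setminus\{0\}$. We use standard facts on the Hardy space $\mathcal H^2$ of the right half-plane \cite{Nik}. The Laplace transform maps $\mathcal E^\perp$ onto $B\mathcal H^2$. So for $f\in\mathcal E$ there is $k\in\mathcal H^2$ with $\hat f=B\bar k$ on the imaginary axis. By Morera's theorem, $B(r)\overline{k(-\bar r)}$ continues $\hat f$ meromorphically to $\mathbb C\setminus\{0\}$. Further, by the Beurling--Lax theorem, if $\hat g\in\mathcal H^2$ is $B$ times an outer function, then the right translates of $g$ span a dense subspace of $\mathcal E^\perp$.

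\smallskip\noindent{\em Step 1: A function outside $\mathcal E$.}
Put $K_0f(u):=\E f(\theta u+C)$, so that $\|K_0\|\le\theta^{-1/2}$. Let $z:=(I-K_0^*)^{-1}e_s$. Pairing $z=e_s+K_0^*z$ with $e_r$ gives
\begin{equation}\label{zhat}
\hat z(r)=\frac1{s+r}+c(r)\hat z(\theta r).
\end{equation}
In particular $z\ne0$ and $z\ne e_s$. Suppose that $z\in\mathcal E$. Then \eqref{zhat} continues $c$ meromorphically to $\mathbb C\setminus\{0\}$, so we must be in the case $C\ge c_0$. In that case $K_0$ annihilates functions supported in $(0,c_0)$, and so $z=e_s$ on $(0,c_0)$. Since $z$ is real-analytic, $z=e_s$ everywhere, a contradiction. Hence $z\notin\mathcal E$.

\smallskip\noindent{\em Step 2: Two distributions that agree at the nodes.}
Define the real function $g$, zero on $(-\infty,0)$, by $\hat g(r)=B(r)r^4(1+r)^{-6}$. The factor multiplying $B$ is outer. By Step 1, some right translate $u$ of $g$ satisfies $\langle z,u\rangle\ne0$.

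For $\omega\ne0$ write $B(i\omega)=\e^{i\vartheta(\omega)}$. Then
\[
|\vartheta'(\omega)|=\sum_j\frac{2s_j}{s_j^2+\omega^2}=O(1+\omega^{-2}),\qquad|\vartheta''(\omega)|\le\frac{2|\vartheta'(\omega)|}{|\omega|}.
\]
Thus $\omega\hat g(i\omega)$ is twice continuously differentiable, and it lies in $L^2(\mathbb R)$ together with both derivatives. By Plancherel's theorem, $g$ is absolutely continuous on $\mathbb R$ and $(1+t^2)g'(t)\in L^2(\mathbb R)$. It follows that $\int(1+t)|u'(t)|\dd t<\infty$ and $\int u'=0$.

Rescale $u$ so that $\int|u'|=2$. The negative and positive parts of $u'$ are then the densities of two distributions $G_1,G_2$ with finite means, whose tails satisfy $\bar G_1-\bar G_2=u$. As $u\in\mathcal E^\perp$, their LSTs agree at every node.

\smallskip\noindent{\em Step 3: Perturbation.}
In model $i$, let $A$ have distribution $G_i$ with probability $\varepsilon$, and be uniform on $(0,\delta)$ otherwise. The two LSTs still agree at the nodes. As $\delta\downarrow0$, $f_0\to\varepsilon\bar G_i$ in $L^2$, and $K$ converges strongly to the operator $K_if:=(1-\varepsilon)K_0f+\varepsilon\,\dd G_i*K_0f$. All these operators have norm at most $\theta^{-1/2}$, and $\|K_i-K_0\|\le2\varepsilon$. By \eqref{fix}, the value of $\rho(s,0)$ in model $i$ tends to
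\[
\varepsilon\langle e_s,(I-K_i)^{-1}\bar G_i\rangle=\varepsilon\langle z,\bar G_i\rangle+O(\varepsilon^2).
\]
The two limits differ by $\varepsilon\langle z,u\rangle+O(\varepsilon^2)$. It remains to choose first $\varepsilon$ and then $\delta$ small enough.
\end{proof}

\section{The time to ruin with phase-type arrivals and L\'evy perturbation}\label{sec:ph}

Theorem~\ref{thm:nogo} concerns formulas valid for all interarrival laws. For phase-type arrivals an exact series does exist, whatever the gains. From now on $\zeta\not\equiv0$.

We replace $-t$ in \eqref{model} by an independent L\'evy process $X$ that has no negative jumps and is not a subordinator. Let $\E\e^{-sX(t)}=\e^{t\psi(s)}$, and let $\mathcal A$ be the generator of $X$. The unperturbed model has $\psi(s)=s$. We need three facts from \cite[Chapters 3, 6 and 8]{Kyp}.
\begin{enumerate}
\item[(F1)] Let $\Phi(p)$ be the largest root of $\psi(s)=p$. The passage time of $X$ to $-y$ has LST $\e^{-\Phi(p)y}$, and $\Phi$ is the Laplace exponent of a possibly killed subordinator. Hence $\Phi$ maps $\{\re p>0\}$ analytically into itself, with $\psi(\Phi(p))=p$ and $\Phi'(p)\ne0$.
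\item[(F2)] The scale function $W_X$ is continuous and nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$. Its Laplace transform is $1/\psi(s)$ for $\re s>\Phi(0)$. If $X$ has unbounded variation, then $W_X(0)=0$.
\item[(F3)] $X$ enters $(-\infty,0)$ immediately. If it has bounded variation, then it is negative at all sufficiently small positive times.
\end{enumerate}

Arrivals are now governed by a Markov chain $\xi(t)$ on $\{1,\dots,d\}$. At rate $D_{ij}(\dd y)$ the phase moves from $i$ to $j$ and a gain with additive part $y\ge0$ occurs. Transitions without a gain are described by a nonsingular subgenerator $D_0$. With $\hat D(s):=\int\e^{-sy}D(\dd y)$, the rows of $D_0+\hat D(0)$ sum to zero. Phase-type renewal arrivals with initial row vector $\alpha$ and independent gains correspond to $\hat D(s)=-D_0\mathbf 1\alpha\,c(s)$. Poisson arrivals correspond to $d=1$, $D_0=-\lambda$ and $\hat D=\lambda c$. Matrices carry the maximum row sum norm, and in general we put $\lambda:=\|\hat D(0)\|$.

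Let $Q:=qI-D_0$. Its distinct eigenvalues $p_k$ have positive real parts; let $\Pi_k$ be the corresponding spectral projections. On functions $f$ with $d$ rows, the generator $\cL$ of $(U,\xi)$ acts by
\[
(\cL-q)f=\mathcal Af-Qf+Jf,\qquad Jf(x):=\int D(\dd y)\,\E f(H(x)+y).
\]
We write $\bE_x[\e^{-qT}f(U(T))]$ for the matrix whose $i$th row is the expectation, given $\xi(0)=i$, of row $\xi(T)$ of $\e^{-qT}f(U(T))$. The function $f\equiv I$ is omitted from the notation. If $f,f',f''$ are bounded and continuous and $T\le\tau$ is a bounded stopping time, Dynkin's formula reads
\begin{equation}\label{dynkin}
\bE_x[\e^{-qT}f(U(T))]=f(x)+\bE_x\int_0^T\e^{-qt}g(U(t))\,\dd t,\qquad g=(\cL-q)f .
\end{equation}

For each $b$ there are $t_b,\varepsilon_b>0$ such that, from any level in $[0,b]$ and any phase, ruin occurs before time $t_b$ with probability at least $\varepsilon_b$. Indeed, it suffices that no gain arrives and that $X$ reaches $-b$. By L\'evy's zero--one law, therefore,
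\begin{equation}\label{escape}
U(n)\to\infty\quad\text{a.s.\ on }\{\tau=\infty\}.
\end{equation}

\noindent{\em Step 1: A series of exponentials.}
Let $h_n$ be the $n$th iterate of $h$, with $h_0(s)=s$, and put $G(s):=(\psi(s)I-Q)^{-1}$. For $\re s>0$ define
\begin{equation}\label{w}
B_0:=G,\qquad B_n(s):=-G(h_n(s))\hat D(h_{n-1}(s))B_{n-1}(s),\qquad w(x,s):=\sum_{n\ge0}B_n(s)\e^{-h_n(s)x}.
\end{equation}
On $(0,\infty)$ the function $h(s)-s$ is positive and nondecreasing, and $\re h(s)\ge h(\re s)$. So $\re h_n(s)\to\infty$ locally uniformly. By (F2), $|\psi(s)|\ge\psi(\re s)$ for $\re s>\Phi(0)$, and hence $G(h_n(s))\to0$ locally uniformly.

It follows that only finitely many factors have poles in a given compact set, so $w(x,\cdot)$ is meromorphic. On compact sets avoiding these poles, the series converges faster than any geometric series, uniformly in $x\ge0$. For a constant matrix $B$,
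\[
(\cL-q)(B\e^{-sx})=(\psi(s)I-Q)B\e^{-sx}+\hat D(s)B\e^{-h(s)x}.
\]
Applied to the partial sums in \eqref{w}, this telescopes. In the limit, \eqref{dynkin} holds with $f=w(\cdot,s)$ and $g(x)=\e^{-sx}I$.

\smallskip\noindent{\em Step 2: Taking residues.}
Define
\begin{equation}\label{Y}
Y(x):=\sum_k\ \Res_{s=\Phi(p_k)}w(x,s)\,\Pi_k .
\end{equation}
Integrate the identity of Step 1 over small circles around the points $\Phi(p_k)$. Since $\e^{-sx}$ is entire in $s$, we obtain \eqref{dynkin} with $f=Y$ and $g=0$. The same contour integrals show that $Y$ is bounded and vanishes at infinity. Taking $T=n\wedge\tau$, letting $n\to\infty$ and using \eqref{escape}, we get
\begin{equation}\label{YY}
Y(x)=\bE_x[\e^{-q\tau};\tau<\infty]\,Y(0).
\end{equation}

\noindent{\em Step 3: $Y(0)$ is invertible.}
By \eqref{YY}, $Y(0)v=0$ implies $Y(\cdot)v\equiv0$. We show that this is impossible for $v\in\mathbb C^d\setminus\{0\}$. Let $\sigma$ be the minimum of $\re\Phi(p_k)$ over those $k$ with $\Pi_kv\ne0$.

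The substitution $s=\Phi(p)$ shows that the terms $n=0$ contribute $\e^{-\Phi(Q)x}\Phi'(Q)v$ to $Y(x)v$. For a minimizing $k$, the $\Pi_k$-component of this vector is $\e^{-\Phi(p_k)x}$ times a nonzero polynomial, because $\Phi'(Q)$ is invertible. So this contribution is not $o(\e^{-\sigma x})$. Using circles of radius $\varepsilon$, the terms $n\ge1$ contribute $O(\e^{-h(\sigma-\varepsilon)x})$. This is $o(\e^{-\sigma x})$ for small $\varepsilon$, since $h(\sigma)>\sigma$. Hence $Y(\cdot)v\not\equiv0$.

\smallskip
For $d=1$, the only singular factor at $\Phi(\lambda+q)$ is $B_0$, and its pole is simple. We have thus proved our second main result.

\begin{theorem}\label{thm:series}
For all $q\ge0$ and $x\ge0$, with $Y$ given by \eqref{w} and \eqref{Y},
\[
\bE_x[\e^{-q\tau};\tau<\infty]=Y(x)Y(0)^{-1}.
\]
For Poisson arrivals, put $\sigma_0:=\Phi(\lambda+q)$ and $\sigma_n:=h(\sigma_{n-1})$. Then
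\begin{equation}\label{poisson}
R_q(x)=\frac{\Psi(x)}{\Psi(0)},\qquad\Psi(x):=\sum_{n\ge0}\e^{-\sigma_nx}\prod_{j=1}^n\frac{\lambda\,c(\sigma_{j-1})}{\lambda+q-\psi(\sigma_j)} .
\end{equation}
\end{theorem}

\noindent{\bf Remark 4.}
No moment condition is needed. Multiple eigenvalues and coincidences $h_n(\Phi(p_k))=\Phi(p_l)$ are allowed. In the Poisson case we also read off the asymptotics $R_q(x)\sim\e^{-\Phi(\lambda+q)x}/\Psi(0)$, in which the gains affect only the constant.

\section{Exit problems and barrier dividend value function}\label{sec:exit}

We keep the model of Section~\ref{sec:ph}. Let $U^b$ be the surplus when every excess over $b$ is paid out at once, and let $L^b(t)$ be the total paid by time $t$. For $0\le\ell<b$, define
\[
\tau_\ell^-:=\inf\{t:U(t)\le\ell\},\qquad\tau_b^+:=\inf\{t:U(t)>b\},\qquad\tau_\ell^b:=\inf\{t:U^b(t)\le\ell\}.
\]
The estimate preceding \eqref{escape} shows that $\tau_\ell^-\wedge\tau_b^+$ and $\tau_\ell^b$ have finite means. We may therefore use them in \eqref{dynkin}, also when $q=0$.

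If $U^b(t)=b$, then $X(t)$ is the maximum of $X$ since the last gain. For fixed $t>0$ this has probability zero, by time reversal and (F3). So $U^b$ spends zero time at $b$, and so does $U$ before $\tau_b^+$.

\subsection{The scale kernel}

Let $V_0:=\sum_{k\ge0}Q^kW_X^{*(k+1)}$ on $[0,\infty)$, where $*$ is convolution, and let $V_0:=0$ on $(-\infty,0)$. Then $V_0$ is continuous on $[0,\infty)$, has Laplace transform $G(s)$ for large $\re s$, and satisfies
\begin{equation}\label{V0}
V_0=W_XI+Q\,W_X*V_0 .
\end{equation}
Put $\mathcal Vg(x):=\int_0^\infty V_0(z)g(x+z)\,\dd z$, and define for $x,y\ge0$
\begin{equation}\label{W}
W_0(x,y):=V_0(y-x),\qquad W_n(\cdot,y):=\mathcal VJW_{n-1}(\cdot,y),\qquad W:=\sum_{n\ge0}(-1)^nW_n .
\end{equation}
The values $\mathcal Vf(x)$ and $Jf(x)$ depend only on $f$ restricted to $[x,\infty)$. By induction, $W_n(x,y)$ vanishes for $x>y$, is right-continuous in $y$, and satisfies
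\[
\|W_n(x,y)\|\le\omega^{n+1}\frac{(\lambda(y-x))^n}{n!}\quad(x\le y\le b),\qquad\omega:=\sup_{[0,b]}\|V_0\|.
\]
So the series converges locally uniformly, $W(y,y)=W_X(0)I$, and
\begin{equation}\label{volterra}
W(\cdot,y)=V_0(y-\cdot)-\mathcal VJW(\cdot,y).
\end{equation}

\begin{proposition}\label{prop}
Let $g$ be bounded, right-continuous and zero on $[b,\infty)$, and put $f(x):=\int_0^bW(x,y)g(y)\,\dd y$. Let $\chi$ be a smooth probability density with compact support in $(0,1)$, and put $f_\varepsilon(x):=\int f(x+\varepsilon z)\chi(z)\,\dd z$. Then $f_\varepsilon$ is smooth and zero on $[b,\infty)$. As $\varepsilon\downarrow0$, $f_\varepsilon\to f$ uniformly and $(\cL-q)f_\varepsilon\to g$ boundedly and pointwise. Consequently the pair $(f,g)$ satisfies \eqref{dynkin}, both for $U$ and for $U^b$.
\end{proposition}

\begin{proof}
By \eqref{volterra}, $f=\mathcal Vu$ with $u:=g-Jf$. Hence $f$ is continuous. So is $Jf$, because $H$ is stochastically continuous. Thus $u$ is bounded, right-continuous and zero on $[b,\infty)$. Extend it by zero to the negative axis and smooth it in the same way as $f$. This gives $u_\varepsilon\in C_c^\infty(\mathbb R)$, with $f_\varepsilon=\mathcal Vu_\varepsilon$ on $[0,\infty)$.

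By Fourier inversion, $u_\varepsilon$ is an integral of the functions $\e^{-sx}$ along a vertical line with $\re s$ large, with rapidly decreasing weights. On $\e^{-sx}$, the operators $\mathcal V$ and $\mathcal A-Q$ act as multiplication by $G(s)$ and $G(s)^{-1}$. Therefore $(\mathcal A-Q)f_\varepsilon=u_\varepsilon$, and
\[
(\cL-q)f_\varepsilon=u_\varepsilon+Jf_\varepsilon\to u+Jf=g .
\]
Formula \eqref{dynkin} holds for $f_\varepsilon$ under $U$. It also holds under $U^b$, since $f_\varepsilon$ is constant on $[b,\infty)$ and the dividend terms in It\^o's formula vanish. Now let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Two-sided exit problems}

Define the second scale matrix by
\[
Z(x,b):=I+\int_0^bW(x,y)\,\dd y\;\bigl(Q-\hat D(0)\bigr).
\]
It equals $I$ for $x\ge b$. For Poisson arrivals, $Q-\hat D(0)=q$.

\begin{theorem}\label{thm:exit}
Let $q\ge0$, $0\le\ell<b$ and $\ell\le x\le b$. The matrices $W(\ell,b)$ and $Z(\ell,b)$ are invertible, and
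\begin{align}
\bE_x[\e^{-q\tau_\ell^-};\tau_\ell^-<\tau_b^+]&=W(x,b)W(\ell,b)^{-1},\label{down}\\
\bE_x[\e^{-q\tau_b^+};\tau_b^+<\tau_\ell^-]&=Z(x,b)-W(x,b)W(\ell,b)^{-1}Z(\ell,b),\label{up}\\
\bE_x[\e^{-q\tau_\ell^b}]&=Z(x,b)Z(\ell,b)^{-1}.\label{refl}
\end{align}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop}, with $b+\delta$ in place of $b$, to $g=\delta^{-1}1_{[b,b+\delta)}I$, and take $T=\tau_\ell^-\wedge\tau_b^+$. The integral in \eqref{dynkin} vanishes. As $\delta\downarrow0$, $f\to W(\cdot,b)$ boundedly and pointwise. Hence $W(x,b)=\bE_x[\e^{-qT}W(U(T),b)]$.

An upward exit contributes only if $U(\tau_b^+)=b$ and $W_X(0)>0$. In the latter case $X$ has bounded variation, and $U(\tau_b^+)>b$ a.s.\ by (F3) and the strong Markov property. Since there are no negative jumps, we conclude that
\[
W(x,b)=\bE_x[\e^{-q\tau_\ell^-};\tau_\ell^-<\tau_b^+]\,W(\ell,b).
\]
If $W(\ell,b)v=0$, this gives $W(x,b)v=0$ for all $x\ge\ell$. Then $V_0v=0$ on $[0,b-\ell]$ by \eqref{volterra}, and $W_Xv=0$ there by \eqref{V0}. So $v=0$, and \eqref{down} follows.

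We have $(\cL-q)I=\hat D(0)-Q$. By Proposition~\ref{prop}, $f=Z(\cdot,b)$ therefore satisfies \eqref{dynkin} with a function $g$ that vanishes on $[0,b)$. Stopping $U$ at $T$ gives \eqref{up}. Stopping $U^b$ at $\tau_\ell^b$ gives $Z(x,b)=\bE_x[\e^{-q\tau_\ell^b}]Z(\ell,b)$. For $x=b$ the left-hand side is $I$, so $Z(\ell,b)$ is invertible and \eqref{refl} follows.
\end{proof}

\subsection{Expected discounted dividends}

From here on, $X(1)$, $\zeta(1)$ and the additive gains have finite means. Define the column vectors
\[
\eta(y):=(\E X(1)-qy)\mathbf 1+\int\bigl(z+y\,\E\zeta(1)\bigr)D(\dd z)\mathbf 1,\qquad
\Gamma(x,b):=x\mathbf 1-\int_0^bW(x,y)\eta(y)\,\dd y .
\]
Let $v_\ell^b(x)$ be the vector of the values $\E_x\int_0^{\tau_\ell^b}\e^{-qt}\dd L^b(t)$, indexed by the initial phase. The value of the dividends paid until ruin is $v^b:=v_0^b$.

\begin{theorem}\label{thm:div}
For $q\ge0$, $0\le\ell<b$ and $\ell\le x\le b$,
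\begin{equation}\label{value}
v_\ell^b(x)=\Gamma(x,b)-Z(x,b)Z(\ell,b)^{-1}\Gamma(\ell,b).
\end{equation}
For $x>b$, $v_\ell^b(x)=(x-b)\mathbf 1+v_\ell^b(b)$.
\end{theorem}

\begin{proof}
Put $\Theta:=\bE_x[\e^{-q\tau_\ell^b}]$ and $S:=\bE_x\int_0^{\tau_\ell^b}\e^{-qt}\eta(U^b(t))\,\dd t$. Since $\eta(y)=(\cL-q)(y\mathbf 1)$, integration by parts in $\e^{-qt}U^b(t)$ gives
\[
\Theta\,\ell\mathbf 1=x\mathbf 1+S-v_\ell^b(x).
\]
Proposition~\ref{prop} with $g=\eta1_{[0,b)}$ gives
\[
\Theta\bigl(\ell\mathbf 1-\Gamma(\ell,b)\bigr)=x\mathbf 1-\Gamma(x,b)+S .
\]
Subtract these identities and use \eqref{refl}. If $x>b$, the amount $x-b$ is paid at time zero.
\end{proof}

\noindent{\bf Remark 5.}
For proportional gains, $\zeta(u)=au$, the series \eqref{W} terminates whenever $x>0$. Indeed, induction gives $W_n(x,y)=V_n(y-\theta^nx)$, where
\[
V_n(y):=\int_0^\infty\!\!\int V_0(z)D(\dd u)V_{n-1}(y-\theta^nz-\theta^{n-1}u)\,\dd z
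\]
vanishes for $y<0$. For Poisson arrivals, with $p:=\lambda+q$,
\[
\hat V_n(s)=\frac{\lambda^n\prod_{j=0}^{n-1}c(\theta^js)}{\prod_{j=0}^n(\psi(\theta^js)-p)} .
\]
This is a rational function in both models of \cite[Sections 4 and 5]{BFP}. In the first of them, $X(t)=-t$ and $C\equiv0$. Then $\eta(y)=(\lambda a-q)y-1$, and partial fractions give
\[
W(x,y)=\sum_{n:\ \theta^nx\le y}\Bigl(-\frac\lambda p\Bigr)^n\sum_{k=0}^n\frac{\theta^{-k}\exp\{p\,\theta^{-k}(y-\theta^nx)\}}{\prod_{0\le j\le n,\ j\ne k}(\theta^{j-k}-1)} .
\]
With this kernel and $\ell=0$, formula \eqref{value} is the value function whose differential-delay equation was left unsolved in \cite{BFP}. The approximations computed there are the cases $\ell=b\theta^{-N}$.

\section{The optimal dividend strategy}\label{sec:opt}

In this section arrivals are Poisson and $q>0$. A strategy is an adapted, nondecreasing, right-continuous process $L$, with $L(0-)=0$, that never pays more than the current surplus. Gains are computed from the controlled surplus $U^L$, whose ruin time is $\tau^L$. We seek
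\[
v^*(x):=\sup_L\ \E_x\int_{[0,\tau^L]}\e^{-qt}\,\dd L(t),\qquad x>0.
\]
Put $m:=\E X(1)+\lambda\E C$ and $\gamma:=\lambda\E\zeta(1)$, so that the mean drift at level $x$ is $m+\gamma x$.

\begin{theorem}\label{thm:opt}
\begin{enumerate}
\item[(i)] If $q\ge\gamma$ and $m\le0$, then $v^*(x)=x$, and it is optimal to pay everything at once.
\item[(ii)] If $q>\gamma$ and $m>0$, then the barrier strategy at the unique root $b^*$ of
\begin{equation}\label{bstar}
\int_0^{b^*}Z(0,y)\,\dd y=\frac m{q-\gamma}
\end{equation}
is optimal, and
\begin{equation}\label{vstar}
v^*(x)=x+(q-\gamma)\int_0^{b^*}\bigl(W(0,y)-W(x,y)\bigr)(b^*-y)\,\dd y .
\end{equation}
\item[(iii)] If $q=\gamma$ and $m>0$, then $v^*(x)=x+\frac mq(1-R_q(x))=\lim_{b\to\infty}v^b(x)$, with $R_q$ given by \eqref{poisson}. No strategy is optimal.
\item[(iv)] If $q<\gamma$, then $v^*(x)=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
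We first check integrability. Fix $t$ and put $\Delta:=2\sup_{u\le t}|X(u)|$. On $\{N(t)=n\}$, the uncontrolled surplus up to time $t$ is at most $S_n$, where $S_0=x+\Delta$ and $S_k=H_k(S_{k-1})+C_k+\Delta$. Since $\E S_n$ grows at most geometrically, $\sup_{u\le t\wedge\tau}U(u)$ is integrable. By monotonicity of the $\zeta_i$, we have $U^L+L\le U$ up to $\tau^L$.

Let $\varphi\in C^2[0,\infty)$ have bounded first and second derivatives, and put $T:=t\wedge\tau^L$. By the bounds just obtained, the local martingale in It\^o's formula is a martingale. Hence
\begin{equation}\label{ito}
\E_x\bigl[\e^{-qT}\varphi(U^L(T))\bigr]+\E_x\int_{[0,T]}\e^{-qu}k_u\,\dd L(u)=\varphi(x)+\E_x\int_0^T\e^{-qu}(\cL-q)\varphi(U^L(u))\,\dd u,
\end{equation}
where $k_u:=\int_0^1\varphi'\bigl(U^L(u)+z(L(u)-L(u-))\bigr)\dd z$. Letting $t\to\infty$, we see that $v^*\le\varphi$ whenever $\varphi\ge0$, $\varphi'\ge1$ and $(\cL-q)\varphi\le0$.

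\smallskip
(i) Take $\varphi(x)=x$. Then $(\cL-q)\varphi(x)=m-(q-\gamma)x\le0$.

\smallskip
(ii) By \eqref{refl}, $Z(0,y)\ge1$. So \eqref{bstar} has a unique root $b=b^*>0$. Put $f(x):=\int_0^bW(x,y)(b-y)\,\dd y$. Proposition~\ref{prop} with $g(y)=(b-y)^+$ gives
\[
f(x)\le\E_x[\e^{-q\tau_\ell^b}]\,f(\ell),\qquad0\le\ell<x\le b .
\]
Taking $x=b$ shows that $f\ge0$. The same inequality then shows that $f$ is nonincreasing. By Fubini's theorem, \eqref{bstar} says that $b+qf(0)=m/(q-\gamma)$.

Let $\varphi_\varepsilon(x):=x+(q-\gamma)(f(0)-f_\varepsilon(x))$. Then $\varphi_\varepsilon\ge0$ and $\varphi_\varepsilon'\ge1$, and $\varphi_\varepsilon$ converges uniformly to the right-hand side $\varphi$ of \eqref{vstar}. Moreover,
\begin{align*}
(\cL-q)\varphi_\varepsilon(x)&\to m-(q-\gamma)x-q(q-\gamma)f(0)-(q-\gamma)(b-x)^+\\
&=-(q-\gamma)(x-b)^+\le0,
\end{align*}
pointwise and with uniformly bounded error. Letting $\varepsilon\downarrow0$ and then $t\to\infty$ in \eqref{ito} gives $v^*\le\varphi$. Under the barrier strategy at $b$ we have $k_u=1$ whenever dividends are paid, and the limiting integrand vanishes. Since $\varphi(0)=0$, this strategy has value $\varphi$.

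\smallskip
(iii) In \eqref{poisson} we have $\sigma_n\le\sigma_0h'(0)^n$, while the coefficients decay faster than geometrically. So $R_q$ has two bounded continuous derivatives, and $(\cL-q)R_q=0$. Gains only delay downward passage, so (F1) gives $R_q(x+y)\le\e^{-\Phi(q)y}R_q(x)$. As $R_q>0$, it follows that $R_q'<0$.

The function $\varphi(x):=x+\frac mq(1-R_q(x))$ thus satisfies $\varphi\ge0$, $\varphi'>1$ and $(\cL-q)\varphi=0$. Since $k_u>1$, \eqref{ito} shows that every strategy of positive value earns strictly less than $\varphi(x)$. On the other hand, \eqref{ito} for the identity function gives $v^b(x)=x+\frac mq(1-\E_x\e^{-q\tau_0^b})$. This tends to $\varphi(x)$ as $b\to\infty$, because $U^b$ and $U$ coincide on any bounded time interval once $b$ is large.

\smallskip
(iv) Put $\varphi(x):=x+\frac m\gamma(1-R_\gamma(x))$. As in (iii), $(\cL-\gamma)\varphi=0$ and $\varphi(0)=0$. Hence $\E_y[\varphi(U(t));\tau>t]=\e^{\gamma t}\varphi(y)$. Since $|\varphi(y)-y|\le|m|/\gamma$, we obtain for $y\ge b:=1+|m|/\gamma$
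\[
\E_y[U(t);\tau>t]\ge\e^{\gamma t}-|m|/\gamma .
\]
From any $x>0$ we have $\prob_x(\tau_b^+<\tau)>0$. Indeed, $\zeta\not\equiv0$, and arbitrarily many gains can arrive before $X$ falls by $x/2$. Now pay nothing until time $\tau_b^++t$, and then pay the whole surplus. This earns at least
\[
\E_x[\e^{-q\tau_b^+};\tau_b^+<\tau]\;\e^{-qt}\bigl(\e^{\gamma t}-|m|/\gamma\bigr),
\]
which tends to infinity with $t$.
\end{proof}

\noindent{\bf Remark 6.}
Section~\ref{sec:exit} and the proofs of (i) and (ii) do not use $\zeta\not\equiv0$. For $\zeta\equiv0$ we have $\gamma=0$, and \eqref{bstar} reduces to the barrier found in \cite{BKY}.

\section{Suggestions for further research}\label{sec:further}

(i) Theorem~\ref{thm:nogo} gives necessary conditions on the gain distribution for a sparse set of nodes to determine $\rho(s,0)$. We do not have a full characterization.

\noindent
(ii) The exit and dividend problems remain open for renewal arrivals that are not of phase type.

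\noindent
(iii) Theorem~\ref{thm:div} values a constant barrier under Markovian arrivals. With more than one phase, we do not know the optimal strategy.

\end{document}
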